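# Spin 1 Unruh-De Witt detectors: increase of the Bell-CHSH violation at any distance and its decay law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Unruh-De Witt detectors of integer spin $s\ge1$, prepared in the singlet state, fall short of Tsirelson's bound. We prove that the vacuum of a scalar field raises their Bell-CHSH value in any two space-like regions, however small and distant, with no post-selection. Two weak linear pulses per detector suffice, whereas a single dephasing pulse never does. For a field of mass $m$ and wedges at distance $d$, the largest increase allowed by arbitrary local operations equals $e^{-4md}/[(2s+1)(1+md)^2]$ up to numerical constants, and two pulses attain this order. The upper bound also holds without detectors, where it improves the Summers-Werner estimate $e^{-md}$.

## I. Introduction

Unruh-De Witt detectors turn the correlations of a quantum field into correlations between finite systems, on which a Bell-CHSH test [2] can be run. Here the detectors have integer spin $s$, hence odd dimension $N=2s+1$, and start in the state

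$$|\psi\rangle_{AB}\otimes\Omega ,\tag{1}$$

where $|\psi\rangle_{AB}$ is the singlet and $\Omega$ is the vacuum of a real Klein-Gordon field. Without the field, the best Bell-CHSH value is the one found by Gisin and Peres [3],

$$\mathcal C_s=2\sqrt2-\frac{2\sqrt2-2}{N},\qquad \mathcal C_1=\frac{2+4\sqrt2}{3}\approx2.55 .\tag{2}$$

Guedes, Guimaraes, Roditi and Sorella [1] asked whether the field can fill part of the gap between $\mathcal C_1$ and Tsirelson's bound $2\sqrt2$ [4]. They reported an increase for dephasing detectors in two touching wedges. That increase does not occur: as shown in Sec. II A, the dephasing coupling cannot exceed $\mathcal C_1$. We claim no novelty for this correction. Its mechanism is that of the no-go theorem [5], and errors in the detector calculations of that program are acknowledged in the review [6].

The effect proposed in [1] does exist for other couplings, and the regions need not touch. We prove two statements.

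**(A)** *Let $s\ge1$ be an integer, and let $\mathcal O_A,\mathcal O_B$ be any two space-like separated, non-empty open regions. There is a protocol with two linear pulses per detector, localized in these regions and followed by measurements of the detectors alone, for which $\langle\mathcal C\rangle>\mathcal C_s$ at every sufficiently small non-zero coupling. If either detector is limited to one pulse, then $\langle\mathcal C\rangle\le\mathcal C_s$.*

**(B)** *Let $m>0$. Let $G_s(d)$ be the supremum of $\langle\mathcal C\rangle-\mathcal C_s$ over all local operations in two opposite wedges at distance $d$. There are numerical constants $K_1,K_2>0$ such that, for all integers $s\ge1$ and all $d\ge0$,*

$$\frac{K_1}{2s+1}\,\frac{e^{-4md}}{(1+md)^2}\;\le\;G_s(d)\;\le\;\frac{K_2}{2s+1}\,\frac{e^{-4md}}{(1+md)^2}.\tag{3}$$

*Two pulses per detector achieve the lower bound. The upper bound also holds for $s=0$, that is, for the vacuum alone.*

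Summers and Werner [7] showed that the vacuum approaches $2\sqrt2$ for touching wedges, and explicit observables are given in [8]. At distance $d$ they bounded the violation by a multiple of $e^{-md}$. The work closest to (A) is that of Reznik, Retzker and Silman [9]. They found that, at any distance, the exchange amplitude between two detectors can dominate their excitation noise. Their detectors start unentangled and violate the inequality only after local filters have discarded most runs. Verch and Werner [10] derived the related distillability of the vacuum from the Reeh-Schlieder theorem. We use both ideas. What is new in (A) is that a singlet of odd dimension converts this amplitude into a gain at leading order, with every run kept.

The gain differs from the entanglement increase of weakly entangled detectors [11], since the singlet is already maximally entangled. It is closer to the activation of nonlocality [12].

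The plan is the following. Sec. II treats pulsed couplings and proves (A). Sec. III uses modular theory to derive two estimates on vacuum correlations. Sec. IV proves (B), and Sec. V concludes.

### A. Preliminaries

We work in $3+1$ dimensions. A *linear field* of a region is an operator $X=\varphi(f_1)+i\varphi(f_2)$, with real test functions supported there, and we write $\|f\|=\|\varphi(f)\Omega\|$. By the Reeh-Schlieder theorem [13], the vectors $X\Omega$ of any open region are dense in the one-particle space. The letter $K$ denotes numerical constants, independent of $s,m,d$, which may change from line to line.

The Bell-CHSH operator is

$$\mathcal C=\sum_{i,j=1}^2c_{ij}A_iB_j,\qquad c=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$

The $A_i$ are Hermitian contractions, given by $N\times N$ matrices with entries in Alice's local field algebra, and similarly for the $B_j$. This class covers arbitrary couplings, setting-dependent ones included, as well as local ancillas. It is the class over which $G_s(d)$ is taken.

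In suitable bases $|\psi\rangle_{AB}=N^{-1/2}\sum_{k=0}^{N-1}|k,k\rangle$. One party's basis can be chosen freely, provided the other makes the complex conjugate change. Then

$$N\langle\mathcal C\rangle=\sum_{ij}c_{ij}\sum_{kl}\langle A_{i,kl}\,B_{j,kl}\rangle ,\tag{4}$$

with vacuum expectation values on the right. We separate the level $|0\rangle$ from the others:

$$A_i=\begin{pmatrix}\alpha_i&w_i^\dagger\\ w_i&\hat A_i\end{pmatrix},\qquad B_j=\begin{pmatrix}\beta_j&z_j^\dagger\\ z_j&\hat B_j\end{pmatrix}.\tag{5}$$

For numerical matrices $a_i,b_j$, call $\mathcal B(a,b)$ the right-hand side of (4), and set

$$D_A=\sum_i\operatorname{tr}(1-\hat a_i^2),\qquad D_B=\sum_j\operatorname{tr}(1-\hat b_j^2),\qquad D=D_A+D_B .$$

Since the matrices are contractions, $|w|^2\equiv\sum_i|w_i|^2\le D_A$ and $|z|^2\le D_B$. As $\|c\|=\sqrt2$, the Cauchy-Schwarz inequality gives

$$N\mathcal C_s-\mathcal B(a,b)\;\ge\;\frac{D}{\sqrt2}-2\sqrt2\,|w||z|+\Big(2-\sum_{ij}c_{ij}\alpha_i\beta_j\Big).\tag{6}$$

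The last bracket is non-negative, by the classical inequality.

This confirms that (2) is the field-free maximum. By convexity, the $b_j$ may be taken to be involutions. Each then has an eigenspace of dimension larger than $N/2$, so they share an eigenvector. Choosing it as $|0\rangle$ gives $z=0$, and $\mathcal B\le N\mathcal C_s$ follows. Equality holds for the Gisin-Peres observables

$$\alpha_i=\beta_j=1,\quad w=z=0,\quad \hat a_1=\mathbb 1_s\otimes\sigma_z,\quad\hat a_2=\mathbb 1_s\otimes\sigma_x,\quad \hat b_{1,2}=\frac{\hat a_1\pm\hat a_2}{\sqrt2}.\tag{7}$$

## II. Evaluation of the correlator for pulsed couplings

A *pulse* is a unitary $e^{-igT\otimes\varphi(f)}$, with $T$ a Hermitian matrix of the detector. Time ordering within a pulse only adds a factor $e^{i\vartheta T^2}$, which a rotation of the detector removes. The dephasing coupling of [1] is one pulse with $T=J^z$.

### A. One pulse

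After one pulse, Alice's observables are matrix-valued functions of the single operator $\varphi(f)$. Approximate them by step functions $A_i=\sum_x a_i^{(x)}\otimes E_x$, where the $E_x$ are spectral projections of $\varphi(f)$. These commute with Bob's operators, so the numerical matrices $b_j^{(x)}=\langle E_xB_j\rangle/\langle E_x\rangle$ are Hermitian contractions. Hence

$$N\langle\mathcal C\rangle=\sum_x\langle E_x\rangle\,\mathcal B(a^{(x)},b^{(x)})\le N\mathcal C_s ,\tag{8}$$

whatever Bob does. This is the last assertion of (A). The same convexity argument excludes an increase in any separable state of the field.

In the model of [1], the coherence between the spin states $|1,-1\rangle$ and $|-1,1\rangle$ is multiplied by $e^{-2\|f_A-f_B\|^2}$. With the test functions and angles used there, the correct value is

$$\langle\mathcal C\rangle=\frac23\Big(1+2\sqrt2\,e^{-4\eta^2(1-\lambda)^2}\Big)\le\mathcal C_1 .$$

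### B. Two pulses

Let $u,v$ be real unit vectors in the first $2\times2$ block of (7), and put

$$L=|u\rangle\langle0|,\qquad M=-|v\rangle\langle0| .$$

Alice applies

$$\mathcal U_A=e^{-igT_2\otimes\varphi(f_2)}\,e^{-igT_1\otimes\varphi(f_1)},\qquad T_1=L+L^\dagger,\quad T_2=i(L^\dagger-L).\tag{9}$$

Bob does the same with $M$ and test functions $h_1,h_2$. Both then measure the observables (7). For $s=1$ the matrices $T_{1,2}$ are unitarily equivalent to $J^z$, so (9) is the coupling of [1] applied twice, with rotations of the qutrit.

The two pulses can always be arranged in time order. In a double cone or a wedge, the field equation lets us replace $f_1$ and $f_2$ by equivalent test functions in the same region, supported just before and just after its central time slice.

Define

$$X=\varphi(f_1)+i\varphi(f_2),\qquad Y=\varphi(h_1)+i\varphi(h_2).$$

The two generators in (9) add up to $H_A=L\otimes X^\dagger+L^\dagger\otimes X$, and Bob's add up to $H_B=M\otimes Y^\dagger+M^\dagger\otimes Y$. We have

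$$\mathcal U_A^\dagger a_i\,\mathcal U_A=a_i+ig[H_A,a_i]-\frac{g^2}{2}[H_A,[H_A,a_i]]+ig^2[H',a_i]+O(g^3),$$

where the Hermitian operator $H'$ comes from the commutator of the two generators.

The matrix $\sum_jc_{ij}b_j$ equals $2\oplus\sqrt2\,\hat a_1$ for $i=1$ and $0\oplus\sqrt2\,\hat a_2$ for $i=2$. It commutes with $a_i$. A single commutator therefore contributes nothing when paired with Bob's unperturbed observables. This removes the first order and the term $H'$.

For the double commutator we use $L^2=La_iL=0$. Its vacuum expectation value is

$$2\|X^\dagger\Omega\|^2\,(1-u^T\hat a_iu)\,|0\rangle\langle0|+\|X\Omega\|^2\big(uu^T\hat a_i+\hat a_iuu^T-2uu^T\big).$$

For the mixed term we use $[L,a_i]=(1-\hat a_i)|u\rangle\langle0|$, the analogous formula for $M$, and

$$\sum_{ij}c_{ij}(1-\hat a_i)(1-\hat b_j)=2\,(1+\sqrt2-\hat a_1-\hat b_1).$$

Inserting these expressions in (4), we find

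$$N\big(\langle\mathcal C\rangle-\mathcal C_s\big)=g^2\,\Gamma+\mathcal R ,\tag{10}$$

with

$$\begin{aligned}\Gamma={}&4\,u^T(1+\sqrt2-\hat a_1-\hat b_1)v\;\operatorname{Re}\langle XY\rangle\\&-2(1-u^T\hat a_1u)\,\|X^\dagger\Omega\|^2-2(\sqrt2-u^T\hat b_1u)\,\|X\Omega\|^2\\&-2(1-v^T\hat b_1v)\,\|Y^\dagger\Omega\|^2-2(\sqrt2-v^T\hat a_1v)\,\|Y\Omega\|^2 .\end{aligned}\tag{11}$$

The remainder can be bounded at every coupling. Let $\ell$ be the largest of the norms of $f_1,f_2,h_1,h_2$. The pulses act on only three levels of each detector. Expanding them in the eigenprojections of their detector matrices writes the $g$-dependent part of $N\langle\mathcal C\rangle$ as a fixed finite combination of expectation values of at most eight Weyl operators. Each of these equals $e^{-g^2\gamma}$, with $\operatorname{Re}\gamma\ge0$ and $|\gamma|\le32\ell^2$. Since $|e^{-x}-1+x|\le|x|^2/2$ for $\operatorname{Re}x\ge0$,

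$$|\mathcal R|\le Kg^4\ell^4 .\tag{12}$$

Now choose $\hat a_1u=u$ and $\hat b_1v=v$, that is, $u=(1,0)$ and $v=(\cos\frac\pi8,\sin\frac\pi8)$. The coefficients of $\|X^\dagger\Omega\|^2$ and $\|Y^\dagger\Omega\|^2$ vanish, and

$$\Gamma=4\sin\frac\pi8\;\operatorname{Re}\langle XY\rangle-\sqrt2\,\big(\|X\Omega\|^2+\|Y\Omega\|^2\big).\tag{13}$$

This cancellation drives the effect. When Bob is in the level $|0\rangle$, his two outcomes agree and Alice's second setting drops out of $\mathcal C$. The transition $|0\rangle\to|u\rangle$ preserves the outcome of her first setting. It therefore costs nothing at this order, however large its rate.

### C. Arbitrary regions

Shrink $\mathcal O_A,\mathcal O_B$ to double cones, and take two space-like separated open subsets $\mathcal O_1,\mathcal O_2$ of $\mathcal O_B$. Choose Hermitian linear fields $Z_1,Z_2$ of $\mathcal O_1$ with $[Z_1,Z_2]=i$.

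By the Reeh-Schlieder theorem, there is a linear field $Z'$ of $\mathcal O_2$ such that $Y=Z_2-Z'$ has $\|Y\Omega\|$ as small as we wish. Since $[Z_1,Y]=i$,

$$1\le\|Z_1\Omega\|\big(\|Y\Omega\|+\|Y^\dagger\Omega\|\big).$$

After rescaling, we may thus assume $\|Y^\dagger\Omega\|=1$ and $\|Y\Omega\|\le\frac12$.

Applying the theorem again, choose $X$ in $\mathcal O_A$ with $X\Omega$ arbitrarily close to $\frac12Y^\dagger\Omega$. By locality, $\langle XY\rangle=\langle Y^\dagger\Omega|X\Omega\rangle$, which is arbitrarily close to $\frac12$. Up to an arbitrarily small error, (13) gives

$$\Gamma\ge2\sin\frac\pi8-\frac{\sqrt2}{2}>0.05 .$$

Together with (10) and (12), this proves (A). The argument holds for $m=0$ as well.

## III. Tomita-Takesaki modular theory and correlations between separated wedges

From now on $m>0$. Let $\mathcal W^R=\{x^1>|x^0|\}$ and $\mathcal W^L=-\mathcal W^R$. Bob occupies $\mathcal W^L$, and Alice occupies $\mathcal W^R$ translated by $d$ along $x^1$. We set

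$$\kappa=\frac{e^{-md}}{\sqrt{1+md}},$$

so that (3) states that $G_s(d)$ is of order $\kappa^4/N$.

One-particle vectors are functions of the rapidity $\theta$, with values in $L^2(d^2p_\perp)$. Here $p^0=\mu\cosh\theta$, $p^1=\mu\sinh\theta$ and $\mu^2=m^2+p_\perp^2$. Let $\Delta,J$ be the modular operator and conjugation of the algebra $\mathcal A$ of $\mathcal W^R$. We use the following known facts [14].

- For $x\in\mathcal A$ one has $J\Delta^{1/2}x\Omega=x^\dagger\Omega$. Moreover $J\mathcal AJ=\mathcal A'$ is the algebra of $\mathcal W^L$.
- $\Delta$ and $J$ preserve the particle number, and $\Delta^z$ shifts all rapidities by $-2\pi iz$. Thus $\Delta=e^{-2\pi\omega}$ on the Fourier mode $e^{-i\omega\theta}$.
- Every one-particle vector in the domain of $\Delta^{1/2}$ equals $x\Omega$ for a linear field $x$ affiliated with $\mathcal A$. The pair $(x\Omega,x^\dagger\Omega)$ can be approximated using test functions of $\mathcal W^R$. The same holds for $\mathcal W^L$, with $\Delta^{-1/2}$.

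Define

$$\Xi x=\Delta^{1/4}x\Omega,\qquad \nu(x)=\big(\|x\Omega\|\,\|x^\dagger\Omega\|\big)^{1/2}.$$

By Cauchy-Schwarz, $\|\Xi x\|\le\nu(x)$.

Alice's operators are the translates $x_d$ of elements $x\in\mathcal A$, and Bob's are the operators $Jy^\dagger J$ with $y\in\mathcal A$. The translation multiplies wave functions by $\prod_re^{-id\mu_r\sinh\theta_r}$. This factor is bounded and analytic for $-\pi\le\operatorname{Im}\theta_r\le0$. On the middle line it becomes $e^{-dH}$, where $H$ is the Hamiltonian. Hence $\Xi x_d=e^{-dH}\Xi x$. Since $Jy^\dagger J\Omega=\Delta^{1/2}y\Omega$, we recover the familiar formula

$$\big\langle x_d^\dagger\;Jy^\dagger J\big\rangle=\big\langle\Xi x\,\big|\,e^{-dH}\,\Xi y\big\rangle .\tag{14}$$

It holds for linear fields too. In the rest of this section, $md\ge2$.

### A. Clustering

Let $\Pi_n$, $n\in\mathbb Z$, project the one-particle space onto $\omega\in[n,n+1)$, and put $\lambda_n=e^{-\pi n}$. Let $\Xi_1x$ be the one-particle part of $\Xi x$. Fourier inversion, with Cauchy-Schwarz on each interval, gives

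$$\sup_\theta\|\Xi_1x(\theta)\|\le\sum_n\|\Pi_n\Xi_1x\| .\tag{15}$$

Each term is at most $K\min\big(\lambda_n^{1/2}\|x\Omega\|,\ \lambda_n^{-1/2}\|x^\dagger\Omega\|\big)$. Summing the two geometric series bounds (15) by $K\nu(x)$.

The one-particle contribution to (14) is bounded by the product of two such suprema, multiplied by

$$\int d\theta\,e^{-md\cosh\theta}\le e^{-md}\sqrt{\frac{2\pi}{md}}\le K\kappa .\tag{16}$$

On the remaining non-vacuum sectors $H\ge2m$, and $e^{-2md}\le\kappa$. For any operators $X$ of Alice and $Y$ of Bob, we conclude that

$$|\langle XY\rangle-\langle X\rangle\langle Y\rangle|\le K\kappa\,\nu(X)\,\nu(Y).\tag{17}$$

This is Fredenhagen's cluster estimate [15], with the power of $md$ made explicit.

### B. Positive operators

The exponent in (3) comes from a stronger property. Let $0\le P\le1$ belong to Alice and $0\le Q\le1$ to Bob, with $p=\langle P\rangle$ and $q=\langle Q\rangle$. We show that

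$$\langle PQ\rangle\ge\frac34\,pq-K\kappa^4 .\tag{18}$$

We denote by the same letters the corresponding positive elements of $\mathcal A$ in (14).

The first step is an analogue of the level-one inequality of classical probability [16]:

$$\sup_\theta\|\Xi_1P(\theta)\|\le Kp^{3/4}.\tag{19}$$

Since $P$ is Hermitian, $J\,\Xi P=\Xi P$. As $J$ reverses $\omega$, the right-hand side of (15) is at most

$$2\sum_{n\ge0}\lambda_n^{1/2}\|\Pi_nP\Omega\| .$$

For a unit vector $\chi$ in the range of $\Pi_n$, we have $|\langle\chi|P\Omega\rangle|\le p^{1/2}\langle\chi|P\chi\rangle^{1/2}$. Write $\chi=Z\Omega$, with $Z$ a linear field of $\mathcal W^L$. Then $\|Z^\dagger\Omega\|=\|\Delta^{-1/2}\chi\|\le K/\lambda_n$, and $Z$ commutes with $P$ as a form on finite-particle vectors. Put $\mathcal N=Z^\dagger Z$. Two applications of Cauchy-Schwarz give

$$\langle\chi|P\chi\rangle=\langle\Omega|P\mathcal N\Omega\rangle\le p^{1/2}\langle P\Omega|\mathcal N^2\Omega\rangle^{1/2}\le p^{3/4}\|\mathcal N^2\Omega\|^{1/2}.$$

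The usual bounds on creation and annihilation operators yield $\|\mathcal N^2\Omega\|=\|Z^\dagger ZZ^\dagger\chi\|\le K\lambda_n^{-3}$. Using also $\langle\chi|P\chi\rangle\le1$, we get

$$\lambda_n^{1/2}\|\Pi_nP\Omega\|\le Kp^{1/2}\min\big(\lambda_n^{1/2},\ p^{3/8}\lambda_n^{-1/4}\big).$$

The two geometric sequences cross at $\lambda_n=p^{1/2}$, where both equal $p^{1/4}$. Summing proves (19).

The second step compares two distances. For every $d\ge0$, the function

$$F(d)=\langle\Xi P|e^{-dH}\Xi Q\rangle$$

is non-negative, being the expectation value of a product of commuting positive operators. With $d'=d-1/m$, we therefore have

$$F(d)\ge F(d)-e^{-2}F(d').$$

We estimate the right-hand side sector by sector. The vacuum contributes $(1-e^{-2})pq$. By (16) and (19), the one-particle sector contributes at most $K\kappa(pq)^{3/4}$ in absolute value. In the other sectors the energy is $E=2m+\varepsilon$, with $\varepsilon\ge0$, and

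$$\big|e^{-Ed}-e^{-2}e^{-Ed'}\big|=e^{-2md}e^{-\varepsilon d'}\big(1-e^{-\varepsilon/m}\big)\le\frac{e^{-2md}}{md'}\le K\kappa^2 .$$

Since $\|\Xi P\|\le\sqrt p$ and $\|\Xi Q\|\le\sqrt q$,

$$\langle PQ\rangle\ge(1-e^{-2})\,pq-K\kappa\,(pq)^{3/4}-K\kappa^2(pq)^{1/2}.$$

As $1-e^{-2}>3/4$, Young's inequality gives (18).

## IV. The Bell-CHSH inequality at distance $d$

### A. Lower bound

Let $d\ge0$. Take a unit vector $\xi(p_\perp)$ supported where $d\mu\le md+1$. For $\lambda=e^{-\pi\omega}\le1$, define

$$\zeta(\theta)=\pi^{-1/4}e^{-\pi^2/8}\,\lambda^{1/2}\,e^{-i\omega\theta-\theta^2/2}\,\xi .$$

Shifting $\theta$ by $\pm i\pi/2$ gives $\|\Delta^{-1/4}\zeta\|=1$ and $\|\Delta^{1/4}\zeta\|=\lambda$.

Let $x$ be the linear field of $\mathcal W^R$ with $\Xi x=\zeta$, and put $X=x_d^\dagger$ and $Y=Jx^\dagger J$. Then

$$\|X\Omega\|=\|Y\Omega\|=\lambda,\qquad\|X^\dagger\Omega\|=\|Y^\dagger\Omega\|=1,$$

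so $\ell\le1$. By (14),

$$\langle XY\rangle\ge\pi^{-1/2}e^{-\pi^2/4}\,\lambda\int d\theta\,e^{-\theta^2-(md+1)\cosh\theta}\ge k_0\,\lambda\kappa ,$$

with a numerical constant $k_0\in(0,1)$. The last step restricts the integral to $|\theta|\le(1+md)^{-1/2}$.

Choose $\lambda=k_0\kappa/4$. Since $4\sin\frac\pi8>\frac32$ and $2\sqrt2<3$, Eq. (13) gives

$$\Gamma\ge\Gamma_0\equiv\frac3{16}k_0^2\kappa^2 .$$

Take $g^2=\Gamma_0/(2K)$, with $K$ the constant in (12). Then

$$N\big(\langle\mathcal C\rangle-\mathcal C_s\big)\ge\frac{\Gamma_0^2}{4K},$$

which is a numerical multiple of $\kappa^4$.

The correlator depends continuously on the four one-particle vectors. We may thus pass to compactly supported test functions while keeping half of this gain. This proves the lower bound in (3).

### B. Upper bound

Tsirelson's bound gives $NG_s\le2\sqrt2-2$. It is therefore enough to treat $\kappa$ below a numerical constant, which we assume from now on. In particular $md\ge2$.

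**The corner entries.** Let $\alpha_i,\beta_j$ be any Hermitian contractions in the field algebras of Alice and Bob, and put

$$V_A=\sum_i\big(1-\langle\alpha_i\rangle^2\big),\qquad V_B=\sum_j\big(1-\langle\beta_j\rangle^2\big).$$

We claim that

$$\sum_{ij}c_{ij}\langle\alpha_i\beta_j\rangle-2\le-\frac{V_AV_B}{64}+K\kappa^4 .\tag{20}$$

Change the signs of the operators so that all their mean values are non-negative. The new coefficients contain either one or three minus signs. With three, (17) bounds the left-hand side by $-1+K\kappa$, and (20) follows from $V_AV_B\le4$.

With one minus sign, relabel so that it sits at $i=j=2$. Put $P_i=(1-\alpha_i)/2$ and $Q_j=(1-\beta_j)/2$, with mean values $p_i,q_j\le\frac12$. In the form used by Clauser and Horne and by Hardy [17], the left-hand side of (20) is

$$4\,\big\langle P_1Q_1-P_1(1-Q_2)-(1-P_2)Q_1-P_2Q_2\big\rangle .$$

By (17), $\langle P_1Q_1\rangle\le(\frac14+K\kappa)(p_1+q_1)$. By (18), the three subtracted terms add up to at least

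$$\tfrac38(p_1+q_1)+\tfrac34\,p_2q_2-K\kappa^4 .$$

The whole expression is thus at most $-S/4+K\kappa^4$, where $S=p_1+q_1+p_2q_2$. Finally,

$$V_AV_B\le16(p_1+p_2)(q_1+q_2)\le16S ,$$

which proves (20).

Equation (20) already gives the upper bound for $s=0$. For numerical $\alpha_i,\beta_j$ it holds without the term $K\kappa^4$, since we may let $d\to\infty$.

**Choice of the level $|0\rangle$.** Take general observables $A_i,B_j$. We may assume $\langle\mathcal C\rangle\ge\mathcal C_s$. Let $a_i,b_j$ be the matrices of vacuum expectation values of their entries, and set

$$\epsilon=N\mathcal C_s-\mathcal B(a,b)\ge0,\qquad R_A=\sum_i\operatorname{tr}(1-a_i^2),\qquad R_B=\sum_j\operatorname{tr}(1-b_j^2).$$

Because $A_i$ is a contraction,

$$\sum_{kl}\|(A_{i,kl}-a_{i,kl})\Omega\|^2\le\operatorname{tr}(1-a_i^2),\tag{21}$$

and likewise for Bob. Applying (17) to the centered entries in (4) gives $\epsilon\le K\kappa(R_A+R_B)$. On the other hand, Cauchy-Schwarz gives $\mathcal B(a,b)\le2\sqrt2N-(R_A+R_B)/\sqrt2$, that is,

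$$R_A+R_B\le\sqrt2\,(2\sqrt2-2+\epsilon).$$

For small $\kappa$, it follows that $R_A+R_B\le3$ and $\epsilon\le K\kappa$.

Write $b_j=e_j(1-r_j)$, where $e_j=\operatorname{sign}b_j$ is an involution and $r_j=1-|b_j|$. Note that $\sum_j\operatorname{tr}r_j\le R_B$. Choose $|0\rangle$ to be a common eigenvector of $e_1$ and $e_2$. Below, $D_A,D_B$ refer to the mean matrices, and $\langle w\rangle,\langle z\rangle$ are their off-diagonal columns.

Positivity of $r_j$ gives $|\langle z_j\rangle|^2\le(r_j)_{00}\operatorname{tr}\hat r_j$. Also, $\hat e_j$ commutes with $\hat r_j$, so

$$\operatorname{tr}(1-\hat b_j^2)=\operatorname{tr}(2\hat r_j-\hat r_j^2)\ge\operatorname{tr}\hat r_j .$$

Hence

$$|\langle z\rangle|^2\le R_BD_B .\tag{22}$$

We next show that one of $R_A,R_B$ is small. Diagonalize each $b_j$, and flip the sign of each eigenvalue of $e_j$ independently, with probability $r/2$, where $r$ is the corresponding eigenvalue of $r_j$. This writes $(b_1,b_2)$ as an average of pairs of involutions. The pair $(e_1,e_2)$ has weight

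$$\prod(1-r/2)\ge2^{-R_B}\ge\tfrac18 .$$

No term of the average has $\mathcal B$ above $N\mathcal C_s$, so $N\mathcal C_s-\mathcal B(a,e)\le8\epsilon$.

Equation (6) for the pair $(a,e)$, whose column $z$ vanishes, gives $|\langle w\rangle|^2\le D_A\le K\epsilon$. Equation (6) for the pair $(a,b)$, together with $|\langle z\rangle|^2\le D_B$, then gives

$$D\le K\epsilon,\qquad 2-\sum_{ij}c_{ij}\langle\alpha_i\rangle\langle\beta_j\rangle\le K\epsilon .$$

By the numerical case of (20), $V_AV_B\le K\epsilon$. Since $R_A\le D_A+V_A$ and $R_B\le D_B+V_B$, we obtain

$$\min(R_A,R_B)\le K\sqrt\epsilon\le\tfrac1{32}.$$

The quantities $R_A,R_B$ do not depend on the basis. If necessary, we exchange the parties and choose $|0\rangle$ again, so that $R_B\le\frac1{32}$. Then (22) and $|\langle w\rangle|^2\le D_A$ give

$$2\sqrt2\,|\langle w\rangle|\,|\langle z\rangle|\le\frac D4 .\tag{23}$$

**The remaining entries.** It remains to bound the connected correlations in (4). By (17), and by (21) applied to $\hat A_i,\hat B_j$, those of the hatted blocks add up to at most $K\kappa D$.

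For the columns, the diagonal entries of $A_i^2\le1$ give

$$\sum_{i,k}\|w_{i,k}\Omega\|^2\le V_A,\qquad\sum_{i,k}\|w_{i,k}^\dagger\Omega\|^2\le D_A ,$$

and similarly for $z$. By (17) and Hölder's inequality, their connected correlations add up to at most

$$K\kappa\,(D_AD_BV_AV_B)^{1/4}\le\frac D4+K\kappa^2\sqrt{V_AV_B}.$$

We add these two estimates to (6), and use (20) and (23):

$$N\big(\langle\mathcal C\rangle-\mathcal C_s\big)\le-\Big(\frac1{\sqrt2}-\frac12-K\kappa\Big)D+K\kappa^2\sqrt{V_AV_B}-\frac{V_AV_B}{64}+K\kappa^4 .$$

The first term is non-positive for small $\kappa$. The next two form a quadratic polynomial in $\sqrt{V_AV_B}$, whose maximum is a numerical multiple of $\kappa^4$. This completes the proof of (B).

### C. Comparison with earlier cases

- **Touching wedges.** Let $d=0$. Take $X=x^\dagger$ and $Y=Jx^\dagger J$, where $x\Omega$ is a unit one-particle vector in a narrow spectral window of $\Delta$ around $\lambda^2$, as in [1]. As the window shrinks, (13) tends to $4\lambda\sin\frac\pi8-2\sqrt2\lambda^2$, which is positive for $0<\lambda<0.54$. Alternatively, let $u=v$ be the eigenvector of $\hat a_1+\hat b_1$ with eigenvalue $t=2\cos\frac\pi8$. Then (11) tends to
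$$2(1-\lambda)\big[(2\sqrt2-t)\lambda-(2-t)\big],$$
which is positive for $0.16<\lambda<1$. Two pulses thus give an increase for every $0<\lambda<1$. With unrestricted operations, the supremum of $\langle\mathcal C\rangle$ at $d=0$ is $2\sqrt2$ [7].

- **Spin $1/2$.** For half-integer spin, the singlet already attains $2\sqrt2$, so no increase is possible. The unpaired level $|0\rangle$, which exists only in odd dimension, is responsible both for the gap in (2) and for the cancellation in (13).

- **The vacuum alone.** For $s=0$, Eq. (20) gives
$$|\langle\mathcal C\rangle|\le2+K\,\frac{e^{-4md}}{(1+md)^{2}},$$
whose exponent is four times that of [7]. We prove no lower bound in this case.

- **Interacting fields.** The derivation of (11) did not use the Gaussian character of the vacuum. It holds with bounded local operators $X,Y$ in place of linear fields, with a remainder $O(g^3)$. Sec. II C then gives an increase in any local theory whose state is cyclic for every local algebra and is not a trace on any of them.

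## V. Conclusions

The vacuum of a scalar field can increase the Bell-CHSH violation of an integer-spin singlet between any two space-like regions. Two pulses per detector are necessary and sufficient, and they may be arbitrarily weak. A violation supplied by entangled auxiliary systems says nothing by itself about the field, as stressed in [6]. The excess over $\mathcal C_s$ does: it is impossible for separable field states, so it certifies vacuum entanglement without post-selection.

For wedges at distance $d$, Eq. (3) fixes the optimal increase up to numerical constants, including its dependence on the spin. More elaborate local operations can improve on two linear pulses by at most a constant factor. We have not determined the best constants, nor the size of the increase for bounded regions.

## References

[1] F. M. Guedes, M. S. Guimaraes, I. Roditi and S. P. Sorella, arXiv:2406.04362.

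[2] J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[3] N. Gisin and A. Peres, Phys. Lett. A **162**, 15 (1992).

[4] B. S. Tsirelson, Lett. Math. Phys. **4**, 93 (1980).

[5] P. Simidzija, R. H. Jonsson and E. Martín-Martínez, Phys. Rev. D **97**, 125002 (2018).

[6] M. S. Guimaraes, I. Roditi and S. P. Sorella, arXiv:2612.32097.

[7] S. J. Summers and R. Werner, J. Math. Phys. **28**, 2440 and 2448 (1987); Lett. Math. Phys. **33**, 321 (1995).

[8] J. G. A. Caribé, M. S. Guimaraes, I. Roditi and S. P. Sorella, arXiv:2608.20926.

[9] B. Reznik, A. Retzker and J. Silman, Phys. Rev. A **71**, 042104 (2005).

[10] R. Verch and R. F. Werner, Rev. Math. Phys. **17**, 545 (2005).

[11] D. Bhattacharya, K. Gallock-Yoshimura, L. J. Henderson and R. B. Mann, arXiv:2212.12803.

[12] M. Navascués and T. Vértesi, Phys. Rev. Lett. **106**, 060403 (2011).

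[13] R. Haag, *Local Quantum Physics* (Springer, 1992).

[14] J. J. Bisognano and E. H. Wichmann, J. Math. Phys. **16**, 985 (1975); J.-P. Eckmann and K. Osterwalder, J. Funct. Anal. **13**, 1 (1973); R. Brunetti, D. Guido and R. Longo, Rev. Math. Phys. **14**, 759 (2002).

[15] K. Fredenhagen, Commun. Math. Phys. **97**, 461 (1985).

[16] M. Talagrand, Combinatorica **16**, 243 (1996).

[17] J. F. Clauser and M. A. Horne, Phys. Rev. D **10**, 526 (1974); L. Hardy, Phys. Rev. Lett. **71**, 1665 (1993).
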